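\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}

\begin{document}

\title[Oriented caterpillars]{Oriented caterpillars are distinguished by
their chromatic quasisymmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aval, Djenabou and McNamara conjectured that an oriented tree is determined by
its chromatic quasisymmetric function. By viewing an oriented caterpillar as an
integer composition decorated with signs, we prove this for every orientation
of every caterpillar. The function and its first two derivatives at $t=1$
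suffice. We also show that the quasisymmetric $B$-function does not distinguish
acyclic digraphs, which answers a question of Awan and Bernardi.
\end{abstract}
\maketitle

\section{Introduction}

Let $D=(V,E)$ be a digraph without loops, and let $\PP$ be the set of positive
integers. For a coloring $\kappa\colon V\to\PP$, put
$\x^\kappa=\prod_{v}x_{\kappa(v)}$, and let $\asc\kappa$ (resp.\ $\des\kappa$)
be the number of arcs $u\to v$ with $\kappa(u)<\kappa(v)$ (resp.\
$\kappa(u)>\kappa(v)$). The \emph{chromatic quasisymmetric function}
\cite{SW,Ell} and the \emph{quasisymmetric $B$-function} \cite{AB} of $D$ are
\[
X_D(\x,t)=\sum_{\kappa\text{ proper}}t^{\asc\kappa}\,\x^\kappa,
\qquad
B_D(\x,y,z)=\sum_{\kappa}y^{\asc\kappa}z^{\des\kappa}\,\x^\kappa .
\]
The second determines the first, and $X_D(\x,1)$ is Stanley's chromatic
symmetric function \cite{Sta} of the underlying graph. Non-isomorphic acyclic
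digraphs can have the same $X_D$ \cite{ADM}. For trees no such example is
known, which leads to the following question:
\emph{Does $X_T(\x,t)$ determine an oriented tree $T$ up to isomorphism?}
It was raised by Alexandersson and Sulzgruber \cite{AS}, and Aval, Djenabou and
McNamara \cite{ADM} conjectured that the answer is yes. The conjecture is not a
formal consequence of Stanley's conjecture on unoriented trees, since one must
also tell apart the orientations of a single tree.

We review what is known. Most results use the leading coefficient of $X_T$ in
$t$, which enumerates strict $P$-partitions. Hasebe and Tsujie \cite{HT} showed
that this coefficient distinguishes rooted trees, and Liu and Weselcouch
\cite{LW} that it distinguishes series-parallel posets. In \cite{ADM} the
conjecture was verified up to $11$ vertices. The closest results to ours
concern \emph{caterpillars}, the trees whose non-leaf vertices form a path. A
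caterpillar is \emph{proper} if each of these vertices is adjacent to a leaf.
In the unoriented setting, Aliste-Prieto and Zamora \cite{AZ} proved Stanley's
conjecture for proper caterpillars, and Loebl and Sereni \cite{LS} for all
caterpillars. In the oriented setting, Narayanan and Sawant \cite{NS} used the
stronger invariant $B_T$ to reconstruct oriented paths, orientations of
asymmetric proper caterpillars, and partially symmetric orientations of proper
caterpillars. Recently Hao and Zhu \cite{HZ} treated some oriented caterpillars
with a noncommutative invariant. We settle the case of caterpillars for $X_T$,
with no assumption of properness or symmetry.

\begin{mainresult}
Let $T$ be an oriented caterpillar and let $D$ be a digraph without loops. If
$X_D(\x,t)-X_T(\x,t)$ is divisible by $(t-1)^3$, then $D$ is isomorphic to $T$.
In particular, each of $X_T$ and $B_T$ determines $T$.
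\end{mainresult}

The exponent $3$ cannot be lowered: for the two paths
$\bullet\to\bullet\to\bullet\to\bullet$ and
$\bullet\to\bullet\leftarrow\bullet\to\bullet$, the difference is divisible by
$(t-1)^2$. We do not prove the conjecture for arbitrary oriented trees.

Our strategy is taken from \cite{AZ}. There a caterpillar is encoded by a
composition, the coarsenings of the composition leave only the periodic
ambiguity described by Billera, Thomas and van Willigenburg \cite{BTW}, and
this ambiguity is removed by cutting at the first asymmetry and deleting one
leaf. We apply the same two steps to the \emph{difference} of two orientations.
Cutting the spine shows that the difference is periodic, and deleting a leaf
shows that it vanishes just past the first asymmetry. This handles every
non-palindromic composition. Palindromes have no asymmetry to cut at, and we
treat them by a separate argument with the second derivative.

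Awan and Bernardi \cite[Section 10]{AB} asked whether $B_D$ distinguishes all
acyclic digraphs; see also \cite{NS}. As a complement to the Main Result, we
show that it does not.

\begin{theorem}\label{t:acyclic}
There are two non-isomorphic connected acyclic digraphs, without parallel arcs,
that have the same quasisymmetric $B$-function.
\end{theorem}

In Section 2 we extract two families of coefficients from $X_T$ and compute
them for caterpillars. Section 3.1 contains a lemma on compositions, which is
applied in Section 3.2 to the non-palindromic case. Section 3.3 deals with
palindromes, and Section 3.4 proves the Main Result. Theorem \ref{t:acyclic} is
proved in Section 4.

\section{Oriented caterpillars versus compositions}

\subsection{Limbs and pointed partitions}

We write $\one_P$ for $1$ or $0$ according as the statement $P$ is true or
false. Let $S$ be an oriented tree with $|S|$ vertices. A \emph{limb} of $S$ is
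a component $C$ of $S-e$, for some arc $e$. Its \emph{sign} $\sgn C$ is $+1$ if
$e$ points into $C$, and $-1$ otherwise. For positive integers $a<|S|$, and for
positive integers $a,b,c$ with sum $|S|$, define
\[
w_S(a)=\sum_{|C|=a}\sgn C,
\qquad
q_S(a,b,c)=\sum_{(C,C')}\sgn C\,\sgn C'.
\]
The second sum is over ordered pairs of disjoint limbs with $|C|=a$ and
$|C'|=c$.

Let $T$ be an oriented tree with $n$ vertices. A \emph{pointed partition} of
$T$ is a partition of its vertex set into blocks that induce subtrees, with one
distinguished block $S$. Its \emph{type} is the integer partition $\lambda$
formed by the sizes of the other blocks, so that $|S|=n-|\lambda|$. Summing
over all pointed partitions of type $\lambda$, we set
\[
W_T(a;\lambda)=\sum w_S(a),
\qquad
Q_T(a,b,c;\lambda)=\sum\bigl(q_S(a,b,c)-q_S(b,a,c)\bigr).
\]

\subsection{The first two derivatives at $t=1$}

\begin{proposition}\label{p:data}
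Let $T$ and $T'$ be oriented trees such that $(t-1)^3$ divides $X_T-X_{T'}$.
Then $W_T=W_{T'}$ and $Q_T=Q_{T'}$.
\end{proposition}

\begin{proof}
Consider
\begin{align*}
Y&=(1-\eta)^{n-1}X_T\Bigl(\x,\frac{1+\eta}{1-\eta}\Bigr)\\
 &=\sum_{\kappa\colon V\to\PP}\x^\kappa\prod_{u\to v}
 \Bigl(1-\one_{\kappa(u)=\kappa(v)}+\eta\sgn\bigl(\kappa(v)-\kappa(u)\bigr)\Bigr).
\end{align*}
The coefficients $Y_1$ and $Y_2$ of $\eta$ and $\eta^2$ are the same for $T$
and $T'$. We recover $W_T$ and $Q_T$ from them.

Let $p_a=\sum_ix_i^a$ and $p_\lambda=\prod_ip_{\lambda_i}$, and put
\[
A_{a,b}=\sum_{i,j}\sgn(j-i)\,x_i^ax_j^b,
\qquad
A_{a,b,c}=\sum_{i,j,k}\sgn(i-j)\sgn(k-j)\,x_i^ax_j^bx_k^c .
\]
Expanding the product writes $Y_r$ as a sum over disjoint sets of arcs $F$ and
$I$, where $|F|=r$. The arcs of $F$ contribute their $\sgn$ factor, the
components of $(V,I)$ are monochromatic, and there is a global sign
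$(-1)^{|I|}$.

For $r=1$, a pair $(F,I)$ amounts to a pointed partition, of type $\lambda$
say, together with an arc of $S$. Its term is
$(-1)^{n-\ell(\lambda)}A_{a,b}\,p_\lambda$, where $\ell(\lambda)$ is the number
of parts, and $a$ and $b$ are the sizes of the tail side and the head side of
the arc in $S$. For $r=2$ there are two cases. If the arcs of $F$ meet four
components of $(V,I)$, the term has the form $\pm A_{a,b}A_{c,d}\,p_\lambda$.
Otherwise $(F,I)$ amounts to a pointed partition together with two disjoint
limbs $C,C'$ that do not cover $S$, and its term is
\[
-(-1)^{n-\ell(\lambda)}\sgn C\,\sgn C'\;A_{|C|,\,|S|-|C|-|C'|,\,|C'|}\;p_\lambda .
\]

To separate these terms we use a standard family of derivations. If $f$ is
quasisymmetric, then $f(u,\dots,u,x_1,x_2,\dots)$, with $k$ copies of $u$, is a
polynomial in $k$ and $u$ with quasisymmetric coefficients, and it equals $f$
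at $k=0$. Let $\partial_mf$ be the coefficient of $ku^m$. Then $\partial_m$ is
a derivation, and substitution gives
\begin{gather*}
\partial_mp_a=\one_{m=a},\qquad
\partial_mA_{a,b}=\one_{m=a}\,p_b-\one_{m=b}\,p_a,\\
\partial_mA_{a,b,c}=-\one_{m=a}A_{b,c}-\one_{m=c}A_{b,a}
+\one_{m=b}\,p_ap_c+\text{constant}.
\end{gather*}
The derivation $\Gamma_{a,b}=\partial_b\partial_a-\partial_a\partial_b$ kills
every $p_m$, and it maps $A_{c,d}$ to
$2(\one_{(c,d)=(a,b)}-\one_{(c,d)=(b,a)})$. Hence
\[
\Gamma_{a,b}Y_1=-2\sum_{\lambda\vdash n-a-b}(-1)^{n-\ell(\lambda)}\,
W_T(a;\lambda)\,p_\lambda .
\]

The derivation
\[
\Theta_{a,b,c}=\partial_c\Gamma_{a,b}-\Gamma_{a,b}\partial_c
=\partial_c\partial_b\partial_a-\partial_c\partial_a\partial_b
-\partial_b\partial_a\partial_c+\partial_a\partial_b\partial_c
\]
kills every $p_m$ and every function $A$ with two indices. Consider a function
$A$ with three indices, which come from two limbs and the middle piece between
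them. Applying $\partial_{m_3}\partial_{m_2}\partial_{m_1}$ to it gives a sum
over the orderings of the three pieces in which their sizes are $m_1,m_2,m_3$.
An ordering contributes $-1$ if the middle piece is second, and $+1$ otherwise.
So $\Theta_{a,b,c}$ gives a sum over the labelings of the pieces by $1,2,3$ in
which their sizes are $a,b,c$. A labeling contributes $4$, $-4$ or $0$
according as the middle piece has label $1$, $2$ or $3$. Therefore
\[
\Theta_{a,b,c}Y_2=4\sum_{\lambda\vdash n-a-b-c}(-1)^{n-\ell(\lambda)}\,
Q_T(a,b,c;\lambda)\,p_\lambda .
\]
The $p_\lambda$ are linearly independent, and the result follows.
\end{proof}

\subsection{Signed compositions}

Let $T$ be an oriented caterpillar with $n$ vertices. Its non-leaf vertices
$v_1,\dots,v_l$, read from left to right, form its \emph{spine}. Until Section
3.4 we assume $l\ge2$, so that $n\ge4$. Let $\beta_i$ be one more than the
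number of leaves adjacent to $v_i$. The composition
$\beta=\beta_1\cdots\beta_l$ of $n$ encodes the underlying tree, as in
\cite{AZ}, but its inner parts may now be equal to $1$. Let
\[
J=\{\beta_1+\dots+\beta_i : 1\le i<l\}\subseteq[2,n-2],
\qquad \bar J=J\cup\{0,n\}.
\]
We identify $j\in J$ with the spine edge that has $j$ vertices on its left, and
call it a \emph{cut}. For $i<j$ in $\bar J$, the \emph{segment} $T[i,j]$ is the
subtree with $j-i$ vertices that lies between $i$ and $j$. If a partition of
$T$ into subtrees has no singleton block, then all its blocks are segments.

For $j\in J$, let $\eps(j)=1$ if the arc at $j$ points to the right, and
$\eps(j)=-1$ otherwise. For $j\in\bar J$, let $N(j)$ be the number of leaves on
the left of $j$, and let $d(j)$ be the sum of their signs as limbs of $T$. We
extend $\eps$ and $d$ by zero to all integers. Together with $\beta$, the pair
$(\eps,d)$ determines $T$ up to isomorphism.

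\begin{lemma}\label{l:segment}
Let $S=T[i,j]$. Then
\begin{equation}\label{e:w}
w_S(a)=\eps(j-a)-\eps(i+a)+(\one_{a=1}-\one_{a=j-i-1})\bigl(d(j)-d(i)\bigr).
\end{equation}
Moreover, $q_S(a,b,c)=F_{i,j}(a,b,c)-\one_{a=c=1}\bigl(N(j)-N(i)\bigr)$, where
\begin{equation}\label{e:q}
\begin{split}
F_{i,j}(a,b,c)={}&-\eps(i+a)\eps(j-c)-\eps(j-a)\eps(i+c)\\
&+\one_{a=1}R(c)+\one_{c=1}R(a)+\one_{a=c=1}\bigl(d(j)-d(i)\bigr)^2
\end{split}
\end{equation}
and
$R(m)=\eps(j-m)\bigl(d(j-m)-d(i)\bigr)-\eps(i+m)\bigl(d(j)-d(i+m)\bigr)$.
\end{lemma}

\begin{proof}
The limbs of $S$ are the segments $T[i,i+a]$, with sign $-\eps(i+a)$; the
segments $T[j-a,j]$, with sign $\eps(j-a)$; the leaves of $T$ that lie in $S$;
and the complements of these leaves. This gives \eqref{e:w}. A pair counted by
$q_S$ consists of a left and a right segment, or of a segment and a leaf
outside it, or of two distinct leaves. Summing over these cases gives the
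second formula.
\end{proof}

\subsection{Two orientations of one caterpillar}\label{s:two}

From now until Section 3.4, $T$ and $T'$ are two orientations of the same
caterpillar, read in the same direction, such that $W_T=W_{T'}$ and
$Q_T=Q_{T'}$. Their data are $(\eps,d)$ and $(\eps',d')$, and we put
\[
f=\eps-\eps',\qquad g=d-d'.
\]

\begin{lemma}\label{l:first}
We have $g(n)=0$ and $f(j)=f(n-j)$ for all $j$. For $2\le k\le n-3$,
\begin{equation}\label{e:star}
\one_{k\in J}\bigl(g(k)+f(k+1)\bigr)
=\one_{n-k\in J}\bigl(g(n-k)+f(k+1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:w}, $W_T(1;\emptyset)=d(n)$ and
$W_T(a;\emptyset)=\eps(n-a)-\eps(a)$ for $2\le a\le n-2$. This proves the first
two claims. In a pointed partition of type $(k)$, the block $S$ is $T[k,n]$ or
$T[0,n-k]$, and these occur when $k\in J$ and when $n-k\in J$, respectively.
Their contributions to $W_T(1;(k))-W_{T'}(1;(k))$ are $-f(k+1)-g(k)$ and
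$f(n-k-1)+g(n-k)$. This gives \eqref{e:star}.
\end{proof}

\section{Proof of the main result}

\subsection{Defects of a composition}

Call an integer $k$ a \emph{defect} if exactly one of $k$ and $n-k$ belongs to
$J$. The set of defects is invariant under $k\mapsto n-k$, it does not contain
$n/2$, and it is empty exactly when $\beta$ is a palindrome. Put
$J_0=J\cap(n-J)$ and
\[
\nu(j)=\bigl|(n-J)\cap[1,j]\bigr|-\bigl|J\cap[1,j]\bigr| .
\]
Thus $\nu$ changes by $\pm1$ at each defect and nowhere else. Counting spine
vertices shows that
\begin{equation}\label{e:nu}
\nu(j)=N(j)+N(n-j)-N(n)\qquad\text{for }j\in J_0 .
\end{equation}
So $\nu(j)$ compares the numbers of leaves in the two end segments of size $j$.
If $2\in J_0$, then $\nu(2)=\nu(n-2)=0$.

The next lemma is a periodicity argument in the spirit of \cite{FW} and
\cite{BTW}.

\begin{lemma}\label{l:rigid}
Suppose that $\beta$ is not a palindrome, and that $Z\subseteq J_0$ satisfies
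the following conditions:
\begin{enumerate}[\rm(i)]
\item $Z=n-Z$;
\item $\nu$ vanishes on $Z$;
\item if $z\in Z$, $k$ is a defect and $z+k\le n-2$, then $z+k\in Z$;
\item if $k\ge3$ is a defect and $k+1\in Z$, then $k-1\in Z$.
\end{enumerate}
Then $Z$ is empty.
\end{lemma}

\begin{proof}
Let $a<a'$ be the two smallest defects, so that $2\le a<n/2$. We have
$\nu(j)=\pm1$ for $a\le j<a'$, and $a'\notin J_0$. By (ii),
\begin{equation}\label{e:gap}
Z\cap[a,a']=\emptyset .
\end{equation}
Suppose that $Z$ has a least element $u$. Then $u\le n/2$ by (i), so
$a+u\le n-1$. Equality would force $u\in\{a,a+1\}$, contrary to \eqref{e:gap}.
Hence $z=a+u$ lies in $Z$ by (iii), and $z>a'$ by \eqref{e:gap}.

If $z=a'+1$, then $a'-1\in Z$ by (iv), contrary to \eqref{e:gap}. If
$z\ge a'+2$, then (i) and (iii) give successively $n-z\in Z$, $n-z+a'\in Z$ and
$z-a'\in Z$. But $z-a'<u$, a contradiction.
\end{proof}

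\subsection{Caterpillars whose composition is not a palindrome}

We apply Lemma \ref{l:rigid} twice, first to the spine and then to the leaves.
Both times, condition (ii) comes from deleting one leaf.

\begin{proposition}\label{p:spine}
If $\beta$ is not a palindrome, then $f=0$.
\end{proposition}

\begin{proof}
Let $Z$ be the support of $f$. By Lemma \ref{l:first}, $Z\subseteq J_0$ and (i)
holds.

For (ii), let $2\le a\le n-3$. A pointed partition of type $(1)$ is obtained by
deleting a leaf. A limb of size $a$ of the remaining tree is cut off by a spine
edge. This edge is $a+1$ or $a$ for a left limb, and $n-a-1$ or $n-a$ for a
right limb, depending on the side where the deleted leaf was. Thus
$W_T(a;(1))=W_{T'}(a;(1))$ reads
\begin{align*}
0={}&-f(a+1)N(a+1)-f(a)\bigl(N(n)-N(a)\bigr)\\
&+f(n-a-1)\bigl(N(n)-N(n-a-1)\bigr)+f(n-a)N(n-a),
\end{align*}
where terms with a vanishing factor $f$ are omitted. By \eqref{e:nu}, this says
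that $f(a)\nu(a)=f(a+1)\nu(a+1)$. Since $f(2)\nu(2)=0$, we obtain (ii).

For (iii), let $k$ be a defect and let $2\le z\le n-k-2$. There is exactly one
pointed partition of type $(k)$. By \eqref{e:w}, $W_T(z;(k))$ equals
$\eps(n-z)-\eps(k+z)$ or $\eps(n-k-z)-\eps(z)$. In both cases $f(z+k)=f(z)$.

For (iv), let $k$ be a defect with $3\le k\le n-3$, and let $j$ be the element
of $\{k,n-k\}$ that lies in $J$. Applying \eqref{e:star} to $j$ and to $n-j$
gives $g(j)=-f(j+1)$ and $g(j)=-f(j-1)$. By the symmetry of $f$, it follows
that $f(k+1)=f(k-1)$.

Lemma \ref{l:rigid} now shows that $Z$ is empty.
\end{proof}

\begin{proposition}\label{p:leaves}
If $\beta$ is not a palindrome, then $g=0$.
\end{proposition}

\begin{proof}
Let $Z$ be the support of $g$. Since $f=0$ and $g$ vanishes outside $J$,
equation \eqref{e:star} gives $g(k)=g(n-k)$ for $2\le k\le n-3$, and hence for
all $k$. So $Z\subseteq J_0$ and (i) holds.

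Let $k$ be a defect and suppose that $k+1\in J_0$. Then either $k$ and $k+1$,
or $n-k-1$ and $n-k$, are both cuts. No leaf lies between two consecutive
integers, so $g(k+1)=g(k)=0$. Therefore
\begin{equation}\label{e:next}
g(k+1)=0\qquad\text{for every defect }k,
\end{equation}
and (iv) holds vacuously.

For a subtree $S$, let $\gamma(S)$ be the sum, over the leaves of $T$ that lie
in $S$, of the sign in $T$ minus the sign in $T'$. In particular
$\gamma(T[i,j])=g(j)-g(i)$. The spine arcs of $T$ and $T'$ agree. So, when
$|S|\ge3$, the two values of $w_S(1)$ differ by $\gamma(S)$. Hence
\begin{equation}\label{e:gamma}
\sum\gamma(S)=0\qquad\text{whenever }n-|\lambda|\ge3,
\end{equation}
where the sum is over the pointed partitions of type $\lambda$.

We prove (iii). Let $z\in Z$, let $k$ be a defect, and suppose that
$m=n-z-k\ge2$. Consider all ways of dividing $T$ into three segments labeled
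$S,K,M$, of sizes $m,k,z$ respectively. We claim that $\sum\gamma(S)=0$. For
$m\ge3$ this is \eqref{e:gamma}. For $m=2$, sum the identity
$\gamma(S)+\gamma(K)+\gamma(M)=g(n)=0$ over all divisions. A label of size at
least $3$ contributes $0$ by \eqref{e:gamma}, and a label of size $2$
contributes $\sum\gamma(S)$, by exchanging labels. The claim follows.

Reading the spine backwards if necessary, we may assume that $k\in J$ and
$n-k\notin J$. Then $K$ is never the rightmost segment. The orders $KSM$,
$KMS$, $MKS$ and $SKM$ contribute $g(z)$, $-g(k+z)$, $-g(k+z)$ and $g(k+z)$,
respectively. Here an order that does not occur is assigned the value $0$,
which is correct because $g$ vanishes outside $J_0$. Thus $g(z+k)=g(z)$, which
gives (iii).

For (ii), apply \eqref{e:gamma} with $\lambda=(k,1)$, where $2\le k\le n-4$.
Suppose first that the singleton block is a spine vertex. It then has no leaves
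and separates the other two blocks. These partitions contribute
$g(k+1)(\one_{n-k\in J}-\one_{k\in J})$, which is $0$ by \eqref{e:next}.

Otherwise the singleton is a leaf, and the other two blocks are separated by a
cut. Deleting each of the $r$ leaves of a segment $P$ in turn gives subtrees
whose values of $\gamma$ add up to $(r-1)\gamma(P)$. So the partitions with $S$
on the right contribute
\[
-N(k+1)\,g(k+1)-\bigl(N(n)-N(k)-1\bigr)g(k),
\]
and those with $S$ on the left contribute
\[
\bigl(N(n)-N(n-k-1)\bigr)g(k+1)+\bigl(N(n-k)-1\bigr)g(k).
\]
Again terms with a vanishing factor $g$ are omitted. By \eqref{e:nu} we obtain
$g(k)\nu(k)=g(k+1)\nu(k+1)$. Since $g\nu$ vanishes at $2$ and at $n-2$,
condition (ii) holds.

Lemma \ref{l:rigid} now shows that $Z$ is empty.
\end{proof}

\subsection{Caterpillars whose composition is a palindrome}

In this subsection $J=n-J$. The mirror image of $T$ is an orientation of the
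same caterpillar, isomorphic to $T$, with data
\[
\eps^*(j)=-\eps(n-j),\qquad d^*(j)=d(n)-d(n-j)\quad(j\in\bar J).
\]
By Lemma \ref{l:first}, we have $f(j)=f(n-j)$, $g(j)=g(n-j)$ and $g(n)=0$.
Equivalently, the \emph{symmetric part} $(\eps+\eps^*,\,d+d^*)$ is the same for
$T$ and $T'$. It remains to compare the \emph{antisymmetric parts}
\[
s=\eps-\eps^*,\qquad h=d-d^*,
\]
and the corresponding functions $s',h'$ for $T'$. The functions $s$ and $h$
vanish outside $J$ and are invariant under $j\mapsto n-j$. Taking the mirror
image changes the sign of both.

For $j\in J$, one of $s(j)$ and $(\eps+\eps^*)(j)$ is $0$ and the other is
$\pm2$. Also, $d(j)$, $d^*(j)$ and $d'(j)$ all have the parity of $N(j)$, and
$h=2d-(d+d^*)$. Hence, for all $j$,
\begin{equation}\label{e:parity}
|s(j)|=|s'(j)|\in\{0,2\},\qquad
h(j)\equiv0\!\!\pmod 2,\qquad h(j)\equiv h'(j)\!\!\pmod 4 .
\end{equation}

Call an expression in $s$ and $h$ \emph{known} if it takes the same value at
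$(s,h)$ and at $(s',h')$.

\begin{lemma}\label{l:known}
Let $\lambda$ have no part equal to $1$, and let $a+b+c=n-|\lambda|$. Evaluate
\eqref{e:q} with $(s,h)$ in place of $(\eps,d)$. Then
\[
\sum\bigl(F_{i,j}(a,b,c)-F_{i,j}(b,a,c)\bigr)
\]
is known, where the sum is over the pointed partitions of type $\lambda$ and
$S=T[i,j]$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:segment}, $Q_T(a,b,c;\lambda)=\Phi(\eps,d)+\text{constant}$,
where $\Phi$ is the displayed quadratic form and the constant depends only on
$\beta$. The linear involution $(\eps,d)\mapsto(\eps^*,d^*)$ exchanges
$F_{i,j}$ and $F_{n-j,n-i}$, so it preserves $\Phi$. Hence
\[
4\,\Phi(\eps,d)=\Phi(\eps+\eps^*,\,d+d^*)+\Phi(s,h).
\]
The left side and the first term on the right are the same for $T$ and $T'$.
\end{proof}

\begin{lemma}\label{l:ss}
All the products $s(c)h(c)$ and $s(a)s(c)$ are known. In particular,
$s'=\pm s$.
\end{lemma}

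\begin{proof}
We use Lemma \ref{l:known} with $\lambda=\emptyset$. Since $s(1)=0$ and
$h(0)=h(n)=0$,
\[
F_{0,n}(a,b,c)=-2s(a)s(c)+2\cdot\one_{a=1}\,s(c)h(c)+2\cdot\one_{c=1}\,s(a)h(a).
\]
The triple $(1,n-2,1)$ shows that $s(2)h(2)$ is known. For $2\le c\le n-3$, the
triples $(1,n-1-c,c)$ and $(1,c,n-1-c)$ show that
\[
s(c)h(c)+s(c)s(c+1)\qquad\text{and}\qquad s(c+1)h(c+1)+s(c)s(c+1)
\]
are known. By induction on $c$, all the products $s(c)h(c)$ and $s(c)s(c+1)$
are known.

The squares $s(a)^2$ are known by \eqref{e:parity}. By symmetry it remains to
consider $s(a)s(c)$ for distinct $a,c\in[2,n/2]$. Put $b=n-a-c$, so that
$b\ge1$. If $b=1$, then $s(a)s(c)=s(c+1)s(c)$, which is known. If $b\ge2$, the
triples $(a,b,c)$ and $(c,b,a)$ show that $s(c)\bigl(s(a)-s(b)\bigr)$ and
$s(a)\bigl(s(c)-s(b)\bigr)$ are known. So the three numbers
\[
s(a)s(b),\qquad s(a)s(c),\qquad s(b)s(c)
\]
change by the same amount when $s$ is replaced by $s'$. By \eqref{e:parity},
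each of them is either kept or negated. If the common change were not zero, all
three would be nonzero and negated. This is impossible, because their product
is a square both before and after the change.
\end{proof}

\begin{proposition}\label{p:palindrome}
If $\beta$ is a palindrome, then $(s',h')=\pm(s,h)$. Consequently $T$ and $T'$
are isomorphic.
\end{proposition}

\begin{proof}
Replacing $T'$ by its mirror image if necessary, we may assume $s'=s$. Let
$j\in J$ with $j\ge4$, and use Lemma \ref{l:known} with $\lambda=(n-j)$. There
are two pointed partitions. They are mirror images of each other and contribute
equally, so we may consider only $S=T[0,j]$. For this segment
\[
R(m)=s(j-m)h(j-m)+s(m)h(m)-s(m)h(j).
\]
By Lemma \ref{l:ss}, the first two terms here are known, and so are the first
two terms of \eqref{e:q}. The triples $(1,j-1-c,c)$ and $(1,j-2,1)$ therefore
show that
\begin{equation}\label{e:hj}
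s(c)h(j)\quad(2\le c\le j-3)
\qquad\text{and}\qquad h(j)^2+s(j-2)h(j)
\end{equation}
are known.

\emph{Case 1: $s\ne0$.} Choose $c\le n/2$ with $s(c)\neq0$. By symmetry it
suffices to prove $h(j)=h'(j)$ for the cuts $j\ge c$. For $j=c$ this follows
from Lemma \ref{l:ss}. If $j=c+1$, no leaf lies between $c$ and $j$, so
$h(j)=h(c)$ and $h'(j)=h'(c)$. If $j=c+2$, the second expression in
\eqref{e:hj} gives
\[
\bigl(h(j)-h'(j)\bigr)\bigl(h(j)+h'(j)+s(c)\bigr)=0,
\]
and the second factor is congruent to $2$ modulo $4$ by \eqref{e:parity}. If
$j\ge c+3$, we use the first expression in \eqref{e:hj}.

\emph{Case 2: $s=0$.} Then $n/2\notin J$, because $s(n/2)=2\eps(n/2)$. By
\eqref{e:hj} and symmetry, $h(j)^2$ is known whenever $\max(j,n-j)\ge4$. The
only other possibility for a cut is $n=5$ and $j\in\{2,3\}$. In that case
$h(j)$ and $h'(j)$ lie in $\{0,\pm2\}$, and $h(j)^2$ is known by
\eqref{e:parity}. So all squares are known.

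Let $j<k<n/2$ be cuts. We show that $h(j)h(k)$ is known. Suppose first that
$m=n-j-k\ge4$, and use Lemma \ref{l:known} with $\lambda=(k,j)$ and the triple
$(1,m-2,1)$. As $s=0$, a pointed partition with $S=T[i,i+m]$ contributes
$\bigl(h(i+m)-h(i)\bigr)^2$. If $S$ is an end segment, this is the known square
$h(j+k)^2$. There are exactly two partitions with $S$ in the middle, and each
contributes $\bigl(h(k)-h(j)\bigr)^2$. Hence $h(j)h(k)$ is known.

Suppose now that $j+k\ge n-3$. Then $k-j\le2$, so at most one leaf lies between
$j$ and $k$, and $|h(k)-h(j)|\le2$. Since $h(j)$ and $h(k)$ are even, they
cannot have opposite signs. Thus $h(j)h(k)=|h(j)|\,|h(k)|$. The same holds for
$h'$, so this product is known as well. All products of two values of $h$ are
now known, and therefore $h'=\pm h$.

In both cases $(s',h')=\pm(s,h)$. The symmetric parts agree, so $(\eps',d')$
equals $(\eps,d)$ or $(\eps^*,d^*)$.
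\end{proof}

\subsection{Proof of main result}

The last ingredient is the unoriented case. Martin, Morin and Wagner \cite{MMW}
showed that the chromatic symmetric function of a tree detects whether it is a
caterpillar. Combined with the theorem of Loebl and Sereni, this gives the
following.

\begin{theorem}[\cite{LS,MMW}]\label{t:LS}
If a tree has the same chromatic symmetric function as a caterpillar, then it
is isomorphic to that caterpillar.
\end{theorem}

\begin{proof}[Proof of Main Result]
Let $T$ have $n$ vertices. Setting $t=1$ shows that the underlying simple
graphs of $D$ and $T$ have the same chromatic symmetric function, and hence the
same chromatic polynomial. So the underlying simple graph of $D$ is a tree with
$n$ vertices. The coefficient of $x_1\cdots x_n$ in $\partial X_D/\partial t$
at $t=1$ is $n!/2$ times the number of arcs of $D$. Hence $D$ has $n-1$ arcs
and is an oriented tree. By Theorem \ref{t:LS}, we may take $D$ to be an
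orientation $T'$ of the caterpillar underlying $T$. By Proposition
\ref{p:data}, $W_T=W_{T'}$ and $Q_T=Q_{T'}$.

There is nothing to prove if $n\le2$. If $T$ is a star with $n\ge3$, then
$W_T(1;\emptyset)$ is the out-degree of its center minus the in-degree, which
determines $T$. Otherwise the spine has at least two vertices, and we are in
the setting of Section \ref{s:two}. If $\beta$ is not a palindrome,
Propositions \ref{p:spine} and \ref{p:leaves} give $(\eps,d)=(\eps',d')$. If
$\beta$ is a palindrome, Proposition \ref{p:palindrome} applies. In both cases
$T'$ is isomorphic to $T$.

Finally, $B_D(\x,1,1)$ gives the number of vertices of $D$, the total degree of
$B_D$ in $y$ and $z$ is the number of arcs, and the terms of that degree give
$X_D$. So $B_T$ determines $T$ as well.
\end{proof}

\section{Acyclic digraphs with the same $B$-function}

The construction below hides the parity of a permutation in a highly symmetric
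frame. This device is familiar from the graphs of Cai, F\"urer and Immerman
\cite{CFI}.

\begin{proof}[Proof of Theorem \ref{t:acyclic}]
There are $25$ acyclic digraphs without parallel arcs on the vertex set
$\{1,2,3\}$. Choose $14$ distinct ones, $H_1,\dots,H_{14}$. Take $42$ vertices
$u_{i,c}$, where $1\le i\le14$ and $1\le c\le3$, and call
$\{u_{i,1},u_{i,2},u_{i,3}\}$ the $i$th \emph{slot}. For every even permutation
$\pi\in S_{14}$, add a directed path $P_\pi$ on $42$ new vertices, together
with an arc from $u_{\pi(i),c}$ to the $(3(i-1)+c)$th vertex of $P_\pi$, for
all $i$ and $c$. Call this digraph the \emph{frame}. For $\rho\in S_{14}$, let
$G_\rho$ be obtained from the frame by placing a copy of $H_r$ on the slot
$\rho(r)$, for every $r$. It is connected and acyclic, and it has no parallel
arcs.

We claim that $G_\rho\cong G_{\rho'}$ if and only if $\rho$ and $\rho'$ have
the same parity. An even permutation $\pi$ of the slots extends to an
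automorphism of the frame, so $G_\rho\cong G_{\pi\rho}$. Conversely, the
vertices of the paths are exactly those of degree at most $3$. An isomorphism
$G_\rho\to G_{\rho'}$ therefore maps $P_{\mathrm{id}}$ onto some $P_\pi$,
preserving the order of its vertices, and so it maps each $u_{i,c}$ to
$u_{\pi(i),c}$. As the $H_r$ are distinct, $\rho'=\pi\rho$. This proves the
claim.

Fix a coloring $\kappa$ of the vertices. Let $\omega(\kappa)$ be the weight
$y^{\asc}z^{\des}$ of $\kappa$ on the frame, and let $\omega_{r,i}(\kappa)$ be
its weight on a copy of $H_r$ placed on the slot $i$. Then
\[
\sum_{\rho\in S_{14}}\sgn(\rho)\,B_{G_\rho}
=\sum_\kappa\x^\kappa\,\omega(\kappa)\,
\det\bigl(\omega_{r,i}(\kappa)\bigr)_{r,i=1}^{14}.
\]
The $i$th column of the matrix depends only on the weak order that $\kappa$
induces on the slot $i$. A set of three elements has only $13$ weak orders, so
two columns are equal and every determinant vanishes. By the claim, the left
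side is $14!/2$ times $B_{G_{\mathrm{id}}}-B_{G_\tau}$, where $\tau$ is a
transposition. Thus $G_{\mathrm{id}}$ and $G_\tau$ have the same $B$-function,
although they are not isomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} P.~Alexandersson and R.~Sulzgruber, \emph{$P$-partitions and
$p$-positivity}, Int. Math. Res. Not. IMRN (2021).

\bibitem{AZ} J.~Aliste-Prieto and J.~Zamora, \emph{Proper caterpillars are
distinguished by their chromatic symmetric function}, Discrete Math.
\textbf{315--316} (2014), 158--164.

\bibitem{ADM} J.-C.~Aval, K.~Djenabou and P.~R.~W.~McNamara,
\emph{Quasisymmetric functions distinguishing trees}, Algebr. Comb. \textbf{6}
(2023); arXiv:2201.11763.

\bibitem{AB} J.~Awan and O.~Bernardi, \emph{Tutte polynomials for directed
graphs}, J. Combin. Theory Ser. B \textbf{140} (2020), 192--247.

\bibitem{BTW} L.~J.~Billera, H.~Thomas and S.~van Willigenburg,
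\emph{Decomposable compositions, symmetric quasisymmetric functions and
equality of ribbon Schur functions}, Adv. Math. \textbf{204} (2006), 204--240.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer and N.~Immerman, \emph{An optimal lower
bound on the number of variables for graph identification}, Combinatorica
\textbf{12} (1992), 389--410.

\bibitem{Ell} B.~Ellzey, \emph{A directed graph generalization of chromatic
quasisymmetric functions}, preprint (2017).

\bibitem{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic
functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{HZ} L.~Hao and S.~Zhu, \emph{The chromatic noncommutative symmetric
function of oriented trees}, arXiv:2606.03436.

\bibitem{HT} T.~Hasebe and S.~Tsujie, \emph{Order quasisymmetric functions
distinguish rooted trees}, J. Algebraic Combin. \textbf{46} (2017), 499--515.

\bibitem{LW} R.~I.~Liu and M.~Weselcouch, \emph{$P$-partitions and
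quasisymmetric power sums}, Int. Math. Res. Not. IMRN (2021).

\bibitem{LS} M.~Loebl and J.-S.~Sereni, \emph{Isomorphism of weighted trees and
Stanley's isomorphism conjecture for caterpillars}, Ann. Inst. Henri
Poincar\'e D \textbf{6} (2019), 357--384.

\bibitem{MMW} J.~L.~Martin, M.~Morin and J.~D.~Wagner, \emph{On distinguishing
trees by their chromatic symmetric functions}, J. Combin. Theory Ser. A
\textbf{115} (2008), 237--253.

\bibitem{NS} N.~Narayanan and S.~S.~Sawant, \emph{On distinguishing digraphs by
its quasisymmetric $B$-polynomial}, Ann. Comb.

\bibitem{SW} J.~Shareshian and M.~L.~Wachs, \emph{Chromatic quasisymmetric
functions}, Adv. Math. \textbf{295} (2016), 497--551.

\bibitem{Sta} R.~P.~Stanley, \emph{A symmetric function generalization of the
chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

\end{thebibliography}

\end{document}
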